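\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{{\mathbb S^{d-1}}}
\newcommand{\Cyl}{\mathcal C}
\newcommand{\HH}{\mathrm H^1}
\newcommand{\LL}{\mathrm L}
\newcommand{\K}[1]{\mathsf K_{\rm #1}}
\newcommand{\G}{\mathsf G_p}
\newcommand{\iS}[1]{\int_{\Sph}{#1}\;d\sigma}

\title{A direct proof of symmetry in Caffarelli-Kohn-Nirenberg\\
and logarithmic Hardy inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the symmetry theorem of Dolbeault, Esteban, Filippas
and Tertikas for the Caffarelli-Kohn-Nirenberg interpolation inequalities. The
classical inequalities on the line and on the sphere are combined by one
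application of H\"older's inequality. No Euler-Lagrange equation, existence
result or rigidity theorem is involved. The resulting range of parameters is
explicit and contains the original one. The method also applies to the
logarithmic Hardy inequalities.
\end{abstract}

\section{Introduction and main results}

Throughout the paper $d\ge2$, functions are real valued, and $2<p<2^*$, where
$2^*:=2d/(d-2)$ is understood as $\infty$ if $d=2$. We write
\[
\eta:=\frac{p-2}{2\,p}\ ,\qquad\vartheta(p,d):=d\,\eta\ ,\qquad
a_c:=\frac{d-2}2\ .
\]

\noindent{\bf Caffarelli-Kohn-Nirenberg inequalities (CKN)} \cite{CKN}.
If $a<a_c$, $b=a-a_c+d/p$ and $\vartheta(p,d)\le\theta\le1$, there is a
constant $\mathsf C$ such that all $v\in C_c^\infty(\R^d\setminus\{0\})$ satisfy
\[
\left(\int_{\R^d}\frac{|v|^p}{|x|^{bp}}\,dx\right)^{2/p}\le\mathsf C
\left(\int_{\R^d}\frac{|\nabla v|^2}{|x|^{2a}}\,dx\right)^{\theta}
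\left(\int_{\R^d}\frac{v^2}{|x|^{2(a+1)}}\,dx\right)^{1-\theta}.
\]

\noindent{\bf Weighted logarithmic Hardy inequalities (WLH)} \cite{DDFT}.
If $a<a_c$, $\gamma\ge d/4$ and $\gamma>1/2$, there is a constant $\mathsf C$
such that, whenever in addition $\int_{\R^d}|x|^{-2(a+1)}\,v^2\,dx=1$,
\[
\int_{\R^d}\frac{v^2}{|x|^{2(a+1)}}\,\log\left(|x|^{2(a_c-a)}\,v^2\right)dx
\le2\,\gamma\,\log\left(\mathsf C\int_{\R^d}\frac{|\nabla v|^2}{|x|^{2a}}\,dx\right).
\]

Following \cite{CW}, we remove the weights by setting $s=\log|x|$,
$\omega=x/|x|$, $u(s,\omega)=|x|^{a_c-a}\,v(x)$ and $\Lambda=(a_c-a)^2$. The
cylinder $\Cyl:=\R\times\Sph$ carries the measure $d\mu=ds\,d\sigma$, where
$d\sigma$ is the uniform probability measure on the sphere, and $\|\cdot\|_q$
is the norm of $\LL^q(\Cyl,d\mu)$. Finding the best constants amounts to
computing the infima $\K{CKN}(\theta,p,\Lambda)$ and $\K{WLH}(\gamma,\Lambda)$ of
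\[
\mathcal Q[u]:=\frac{\left(\|\nabla u\|_2^2+\Lambda\,\|u\|_2^2\right)^\theta
\|u\|_2^{2(1-\theta)}}{\|u\|_p^2}\quad\mbox{and}\quad
\mathcal R[u]:=\left(\|\nabla u\|_2^2+\Lambda\right)
e^{-\frac1{2\gamma}\int_\Cyl u^2\log u^2\,d\mu}
\]
on $\HH(\Cyl)\setminus\{0\}$, with the constraint $\|u\|_2=1$ for $\mathcal R$.
A function $u$ is \emph{symmetric} if it does not depend on $\omega$, that is,
if $v$ is radial. The infima among symmetric functions are denoted by
$\K{CKN}^*$ and $\K{WLH}^*$.

The symmetric minimizers are unstable, so that $\K{CKN}<\K{CKN}^*$, when
\[
\Lambda>\Lambda_{\rm FS}(\theta,p,d):=\frac{4\,(d-1)}{(p+2)^2}\,
\frac{\theta-\eta}\eta\ .
\]
This is due to Felli and Schneider \cite{FS} if $\theta=1$, and to del Pino,
Dolbeault, Filippas and Tertikas \cite{DDFT} if $\theta<1$. The latter also
proved that $\K{WLH}<\K{WLH}^*$ if $\Lambda>(d-1)\,(\gamma-1/4)$.

In the other direction, Dolbeault, Esteban and Loss proved symmetry for
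$\theta=1$, first in \cite{DEL12} for
\[
\Lambda\le\Lambda_\star(1,p,d):=\frac{(d-1)\,(6-p)}{4\,(p-2)}\ ,
\]
and then, by nonlinear flows, up to $\Lambda_{\rm FS}$ in \cite{DEL16}. A recent
preprint \cite{FLZ} treats $\theta=1$ by weighted isoperimetry. For $\theta<1$,
symmetrization gives a partial result \cite{DETT}, and a much larger range was
obtained by Dolbeault, Esteban, Filippas and Tertikas \cite{DEFT}. Their
thresholds are defined as follows. Let
\[
q^*:=\frac{2\,p\,\theta}{2-p\,(1-\theta)}\ ,\qquad\beta:=1-\frac\eta\theta\ ,
\qquad\mathsf N:=\frac{\K{CKN}^*(\theta,p,1)^{1/\theta}}{\K{CKN}^*(1,q^*,1)}\ ,
\]
\[
\Pi^*(q):=\left(\frac{\K{CKN}^*(\theta,p,1)}{\K{CKN}^*(1,q,1)^\tau}
\right)^{\frac1{\theta-\tau}}\quad\mbox{with}\quad
\tau=\frac{q\,(p-2)}{p\,(q-2)}\ ,
\]
and let $\mathsf x^*$ be the root in $(\mathsf N^{1/\beta},\infty)$ of
\[
\theta\,(6-p)\,(x^\beta-\mathsf N)\,x=\big(2\,p\,\theta-3\,(p-2)\big)
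\big(\theta\,(x^\beta-\mathsf N)+(1-\theta)\,(x-1)\,\mathsf N\big)\ .
\]
Then
\[
\Lambda_1:=\max_{q^*<q<\min\{6,2^*\}}\min\left\{\Lambda_\star(1,q,d),\,
\frac{\theta\,\Lambda_\star(1,p,d)}{(1-\theta)\,\Pi^*(q)+\theta}\right\},\qquad
\Lambda_2:=\frac{\Lambda_\star(1,q^*,d)}{\mathsf x^*}\ .
\]

\begin{theorem}[{\cite[Theorem 3]{DEFT}}]\label{Thm:DEFT}
Let $2<p<\min\{6,2^*\}$. In each of the following cases,
$\K{CKN}(\theta,p,\Lambda)=\K{CKN}^*(\theta,p,\Lambda)$ and all minimizers of
$\mathcal Q$ are symmetric:
\begin{enumerate}
\item[(i)] $d=2$, $\vartheta(p,2)<\theta<1$ and $0<\Lambda\le\Lambda_1$;
\item[(ii)] $d=2$, $\vartheta(p,3)<\theta<1$ and
$0<\Lambda\le\max\{\Lambda_1,\Lambda_2\}$;
\item[(iii)] $d\ge3$, $\theta=\vartheta(p,d)$ and $0<\Lambda\le\Lambda_2$;
\item[(iv)] $d\ge3$, $\vartheta(p,d)<\theta<1$ and
$0<\Lambda\le\max\{\Lambda_1,\Lambda_2\}$.
\end{enumerate}
\end{theorem}

The only proof that we know of is the one in \cite{DEFT}. It starts from a
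minimizer and rewrites its Euler-Lagrange equation as that of a problem with
$\theta=1$. It then bounds the new parameter and the energy so that the
rigidity theorem of \cite{DEL12} applies.

Our purpose is to replace all of this, including the rigidity theorem, by one
estimate valid for every function. The four cases merge into a single condition,
expressed in terms of
\begin{equation}\label{Lsharp}
\Lambda_\sharp:=(d-1)\,\frac{\theta-3\,\eta}{4\,\eta}
=\frac{d-1}4\,\frac{2\,p\,\theta-3\,(p-2)}{p-2}\ .
\end{equation}

\begin{theorem}\label{Thm:Main}
Let $d\ge2$, $2<p<2^*$ and $\vartheta(p,d)\le\theta<1$. If
$0<\Lambda\le\Lambda_\sharp$, then
\[
\K{CKN}(\theta,p,\Lambda)=\K{CKN}^*(\theta,p,\Lambda)\ ,
\]
and the minimizers of $\mathcal Q$ are exactly the functions
\begin{equation}\label{Profile}
A\,\big[\cosh\big(B\,(s-s_0)\big)\big]^{-\frac2{p-2}}\ ,\qquad A\neq0\ ,\quad
s_0\in\R\ ,
\end{equation}
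with $B=\frac{p-2}2\sqrt{\frac{(p+2)\,\Lambda}{(2\theta-1)\,p+2}}$.
\end{theorem}

Theorem~\ref{Thm:DEFT} follows because $\Lambda_1$ and $\Lambda_2$ do not exceed
$\Lambda_\sharp$. The logarithmic counterpart reads as follows.

\begin{theorem}\label{Thm:WLH}
Let $d\ge2$ and $\gamma\ge d/4$. If $0<\Lambda\le(d-1)\,(\gamma-3/4)$, then
\[
\K{WLH}(\gamma,\Lambda)=\K{WLH}^*(\gamma,\Lambda)
\]
and all minimizers of $\mathcal R$ are symmetric.
\end{theorem}

This contains \cite[Theorem 4]{DEFT}, where the same bound is divided by a
number $\mathsf x_0^*(\gamma)>1$. Two comments describe what is borrowed and
what is new.
\begin{itemize}
\item The tools are those of \cite{DEL12}, whose method is the closest to ours.
That paper uses a one-dimensional inequality on each line $\R\times\{\omega\}$,
in the dual Keller-Lieb-Thirring form. It also uses the function $w$ of
Lemma~\ref{Lem:w}, H\"older's inequality, and inequality \eqref{Sphere} below.
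For $\theta<1$ it yields bounds on $\K{CKN}$, but not symmetry. The number
$\Lambda_\sharp$ already appears, divided by a correction factor, in
\cite[Theorem 9]{DEL12} and in \cite{DEFT}.
\item Here these tools are applied to the quotient itself rather than to an
equation, and the axial and angular energies are kept apart until the last
step. This removes the correction factors. The key estimate,
Lemma~\ref{Lem:Key}, is invariant under dilations in $s$. An inequality with
this invariance was used on $\R^d\times\mathbb T$, for another purpose,
in \cite{Luo}.
\end{itemize}

Section~\ref{Sec:Slicing} contains the key estimate, and the three theorems are
deduced in Section~\ref{Sec:Proofs}. Section~\ref{Sec:Improvement} is not needed
for these proofs. There we compare our ranges with the instability thresholds
and find the optimal range for WLH when $\gamma$ is large.

\section{Slicing and an anisotropic estimate}\label{Sec:Slicing}

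Theorems~\ref{Thm:DEFT} and~\ref{Thm:Main} rest on two classical inequalities,
one for each factor of the cylinder.

\medskip\noindent\emph{On the line} (Sz.-Nagy \cite{Nagy}). For $p>2$ there is a
constant $\G>0$ such that
\begin{equation}\label{Line}
\G\,\|f\|_{\LL^p(\R)}^2\le\|f'\|_{\LL^2(\R)}^{2\eta}\,
\|f\|_{\LL^2(\R)}^{2(1-\eta)}\quad\forall\,f\in\HH(\R)\ ,
\end{equation}
with equality for $f\neq0$ if and only if $f$ has the form \eqref{Profile} for
some $B>0$. The value of $\G$ will not be needed.

\medskip\noindent\emph{On the sphere} (Bidaut-V\'eron and V\'eron \cite{BVV},
Beckner \cite{Beckner}). If $d\ge2$, $2<q<\infty$ and
$\frac12-\frac1q\le\frac1{d-1}$, then
\begin{equation}\label{Sphere}
\left(\iS{|w|^q}\right)^{2/q}\le\iS{w^2}+\frac{q-2}{d-1}\iS{|\nabla w|^2}
\quad\forall\,w\in\HH(\Sph)\ .
\end{equation}

Let $u\in\HH(\Cyl)$ with $\|u\|_2=1$. Its axial and angular energies are
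\[
X:=\|\partial_su\|_2^2>0\quad\mbox{and}\quad Y:=\|\nabla_\omega u\|_2^2\ ,
\]
and $u$ is symmetric if and only if $Y=0$. For almost every $\omega$, the slice
$u(\cdot,\omega)$ is in $\HH(\R)$. We set
\[
w(\omega):=\|u(\cdot,\omega)\|_{\LL^2(\R)}\quad\mbox{and}\quad
g(\omega):=\|\partial_su(\cdot,\omega)\|_{\LL^2(\R)}\ ,
\]
so that $\iS{w^2}=1$ and $\iS{g^2}=X$. The first lemma is standard.

\begin{lemma}\label{Lem:w}
We have $w\in\HH(\Sph)$ and $\iS{|\nabla w|^2}\le Y$. If $w$ is a.e.\ constant
on $\{w>0\}$, then $w\equiv1$.
\end{lemma}

\begin{proof}
If $u\in C_c^\infty(\Cyl)$, then $w$ is Lipschitz and
$w\,\nabla w=\int_\R u\,\nabla_\omega u\,ds$. The Cauchy-Schwarz inequality
gives $|\nabla w|^2\le\int_\R|\nabla_\omega u|^2\,ds$ on $\{w>0\}$, while
$\nabla w=0$ a.e.\ on $\{w=0\}$. The general case follows by density and weak
lower semicontinuity, since $u\mapsto w$ is $1$-Lipschitz from $\LL^2(\Cyl)$ to
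$\LL^2(\Sph)$.

The gradient of an $\HH$ function vanishes a.e.\ on each level set. If $w$ takes
at most two values, then $\nabla w=0$, and $w\equiv1$ because $\Sph$ is
connected.
\end{proof}

\begin{lemma}\label{Lem:Key}
Assume that $3\,\eta<\theta<1$ and $\theta\ge d\,\eta$. If $u\in\HH(\Cyl)$ and
$\|u\|_2=1$, then
\begin{equation}\label{Key}
\G\,\|u\|_p^2\le X^\eta\left(1+\frac Y{\Lambda_\sharp}\right)^{\theta-\eta},
\end{equation}
and the inequality is strict if $Y>0$.
\end{lemma}

\begin{proof}
Let $q:=2\,(\theta-\eta)/(\theta-3\,\eta)\in(2,\infty)$. Then
\[
\frac12-\frac1q=\frac\eta{\theta-\eta}\le\frac1{d-1}\quad\mbox{and}\quad
\frac{q-2}{d-1}=\frac1{\Lambda_\sharp}\ .
\]
Inequality \eqref{Line}, applied to a slice and raised to the power $p/2$, gives
\[
\G^{p/2}\int_\R|u(s,\omega)|^p\,ds\le g^{p\eta}\,w^{p(1-\eta)}
=\big(g^2\big)^{\frac p2\eta}\,\big(w^q\big)^{\frac p2(\theta-3\eta)}\,
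\big(w^2\big)^{\frac p2(1-\theta)}\ .
\]
The three outer exponents are positive, and their sum is
$\frac p2\,(1-2\,\eta)=1$. We integrate on $\Sph$ and apply H\"older's
inequality, followed by \eqref{Sphere} and Lemma~\ref{Lem:w}:
\[
\G\,\|u\|_p^2\le X^\eta\left(\iS{w^q}\right)^{\theta-3\eta}
\le X^\eta\left(1+\frac Y{\Lambda_\sharp}\right)^{\theta-\eta}.
\]
This is \eqref{Key}. Equality in H\"older's inequality requires $w^q$ and $w^2$
to be proportional, hence $w\equiv1$ by Lemma~\ref{Lem:w}. The second inequality
is then strict unless $Y=0$.
\end{proof}

\section{Proof of the main results}\label{Sec:Proofs}

For $0<\eta<\theta$, the inequality between the arithmetic and geometric means
of $X/\eta$ and $(Y+\Lambda)/(\theta-\eta)$, with weights $\eta/\theta$ and
$1-\eta/\theta$, reads
\begin{equation}\label{AMGM}
(X+Y+\Lambda)^\theta\ge\mathsf c\,X^\eta
\left(1+\frac Y\Lambda\right)^{\theta-\eta}\quad\mbox{with}\quad
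\mathsf c:=\frac{\theta^\theta}{\eta^\eta}
\left(\frac\Lambda{\theta-\eta}\right)^{\theta-\eta}.
\end{equation}
Equality holds if and only if $(\theta-\eta)\,X=\eta\,(Y+\Lambda)$.

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Since $\Lambda_\sharp>0$, we have $\theta>3\,\eta$. By homogeneity we may take
$\|u\|_2=1$. Dividing \eqref{AMGM} by \eqref{Key}, we get
\[
\mathcal Q[u]=\frac{(X+Y+\Lambda)^\theta}{\|u\|_p^2}\ge\mathsf c\,\G
\left(\frac{1+Y/\Lambda}{1+Y/\Lambda_\sharp}\right)^{\theta-\eta}
\ge\mathsf c\,\G\ .
\]
The first inequality is strict if $Y>0$. If $Y=0$, then \eqref{Key} is just
\eqref{Line}. Hence $\mathcal Q[u]=\mathsf c\,\G$ if and only if $u$ has the
form \eqref{Profile} and $X=\eta\,\Lambda/(\theta-\eta)$. A normalized function
of the form \eqref{Profile} has $X=4\,B^2/(p^2-4)$, so the last condition holds
exactly for the stated value of $B$. In particular,
$\K{CKN}=\K{CKN}^*=\mathsf c\,\G$.
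\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:DEFT}]
By Theorem~\ref{Thm:Main}, it suffices to check that $\Lambda\le\Lambda_\sharp$.
In all four cases $\theta>2\,\eta$, so that $2<q^*<\infty$ and $\beta>0$.
Substituting the value of $q^*$ gives $\Lambda_\star(1,q^*,d)=\Lambda_\sharp$.

If $\theta\le\vartheta(p,3)$, no $\Lambda$ fulfils the assumptions. Indeed,
either we are in case (i) with $q^*\ge6$, and no $q$ is admissible in the
definition of $\Lambda_1$, or we are in case (iii) with $d=3$, and the numerator
of $\Lambda_2$ vanishes.

Let $\theta>\vartheta(p,3)$. The function $q\mapsto\Lambda_\star(1,q,d)$ is
decreasing on $(2,\infty)$, so $\Lambda_1\le\Lambda_\sharp$. Next, H\"older's
inequality $\|u\|_p\le\|u\|_{q^*}^\theta\,\|u\|_2^{1-\theta}$ gives
$\K{CKN}^*(\theta,p,1)\ge\K{CKN}^*(1,q^*,1)^\theta$, that is, $\mathsf N\ge1$.
Therefore $\mathsf x^*>\mathsf N^{1/\beta}\ge1$ and
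$\Lambda_2=\Lambda_\sharp/\mathsf x^*<\Lambda_\sharp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:WLH}]
The role of \eqref{Line} is now played by the logarithmic Sobolev inequality
\cite{Gross,Weissler}: if $f\in\HH(\R)$ and $\|f\|_{\LL^2(\R)}=1$, then
\[
\int_\R f^2\log f^2\,ds\le\frac12\,
\log\left(\frac2{\pi e}\,\|f'\|_{\LL^2(\R)}^2\right),
\]
with equality for all normalized Gaussians. Let $\|u\|_2=1$. The positive part
of $u^2\log u^2$ is integrable by Sobolev's embedding. We may assume that the
negative part is integrable too, as otherwise $\mathcal R[u]=\infty$. As in the
usual tensorization argument, we take $f=u(\cdot,\omega)/w(\omega)$ on $\{w>0\}$
and integrate against the probability measure $w^2\,d\sigma$. By Jensen's
inequality,
\begin{equation}\label{Tensor}
\int_\Cyl u^2\log u^2\,d\mu-\iS{w^2\log w^2}
\le\frac12\int_{\{w>0\}}w^2\log\left(\frac{2\,g^2}{\pi e\,w^2}\right)d\sigma
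\le\frac12\,\log\left(\frac{2\,X}{\pi e}\right).
\end{equation}
We claim that
\begin{equation}\label{Entropy}
\iS{w^2\log w^2}\le\left(2\,\gamma-\tfrac12\right)
\log\left(1+\frac Y\Lambda\right),\quad\mbox{with strict inequality if }Y>0\ .
\end{equation}
The assumption on $\Lambda$ forces $\gamma>3/4$. With
$q:=2\,(4\gamma-1)/(4\gamma-3)$, we have
\[
\frac12-\frac1q=\frac1{4\,\gamma-1}\le\frac1{d-1}\ ,\qquad
\frac{q-2}{d-1}\le\frac1\Lambda\ ,\qquad\frac q{q-2}=2\,\gamma-\frac12\ .
\]
Jensen's inequality, \eqref{Sphere} and Lemma~\ref{Lem:w} give
\[
\iS{w^2\log w^2}\le\frac2{q-2}\,\log\left(\iS{w^q}\right)
\le\frac q{q-2}\,\log\left(1+\frac Y\Lambda\right).
\]
Equality in the first step requires $w$ to be constant on $\{w>0\}$, hence
$w\equiv1$. The second step is then strict unless $Y=0$. This proves
\eqref{Entropy}.

We add \eqref{Tensor} and \eqref{Entropy}, and use \eqref{AMGM} with
$(\theta,\eta)$ replaced by $(1,\frac1{4\gamma})$:
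\[
\mathcal R[u]\ge\left(\frac{\pi e}2\right)^{\frac1{4\gamma}}
\frac{X+Y+\Lambda}{X^{\frac1{4\gamma}}\,(1+Y/\Lambda)^{1-\frac1{4\gamma}}}
\ge4\,\gamma\left(\frac{\pi e}2\right)^{\frac1{4\gamma}}
\left(\frac\Lambda{4\,\gamma-1}\right)^{1-\frac1{4\gamma}}.
\]
The first inequality is strict if $Y>0$. Both are equalities for the normalized
Gaussian in $s$ such that $X=\Lambda/(4\gamma-1)$.
\end{proof}

\section{Some comparisons and an improvement}\label{Sec:Improvement}

The distance between the range of Theorem~\ref{Thm:Main} and the region of
instability is measured by
\[
\frac{\Lambda_\sharp}{\Lambda_{\rm FS}}=\frac{(p+2)^2}{16}\,
\frac{\theta-3\,\eta}{\theta-\eta}\ .
\]
For instance, if $d=5$, $\theta=1/2$ and $p=9/4$, then $\Lambda_\sharp=6$ and
$\Lambda_{\rm FS}=2048/289\approx7.09$. In the critical case
$\theta=\vartheta(p,d)$ with $d\ge4$, we find $\Lambda_\sharp=(d-1)\,(d-3)/4$ for
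every $p$. We do not claim that $\Lambda_\sharp$ is optimal.

For WLH, the bound of Theorem~\ref{Thm:WLH} lies at distance $(d-1)/2$ from the
instability threshold. When $\gamma$ is large, a known refinement of
\eqref{Sphere} closes this gap. Let
\[
m_d:=\frac{(d+1)^2}{4\,d-5}\ .
\]

\begin{proposition}\label{Prop:Sharp}
Let $d\ge2$, $\gamma>\frac14+m_d$ and $\Lambda>0$. Then
$\K{WLH}(\gamma,\Lambda)=\K{WLH}^*(\gamma,\Lambda)$ if and only if
$\Lambda\le(d-1)\,(\gamma-1/4)$, and in that case all minimizers are symmetric.
\end{proposition}

\begin{proof}
The condition is necessary by \cite{DDFT}. For the converse, let $n=d-1$ and
\[
\kappa_r:=\frac{(r-1)\,\big(2\,n^2+1-(n-1)^2\,r\big)}{(n+2)^2}\ .
\]
By a result of Dolbeault and Esteban \cite[Theorem 1]{DE20}, if $r>2$ and
$\kappa_r\ge0$, any $w\in\HH(\Sph)$ with $\iS{w^2}=1$ satisfies
\[
\|w\|_{\LL^r(\Sph)}^{2+\frac{2\kappa_r}{r-2}}
\le1+\frac{r-2+\kappa_r}n\iS{|\nabla w|^2}\ .
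\]
We apply this to the function $w$ of Lemma~\ref{Lem:w}, take logarithms and let
$r\to2_+$. Since $\kappa_2=1/m_d$, we obtain
\[
\iS{w^2\log w^2}\le2\,m_d\,\log\left(1+\frac Y{(d-1)\,m_d}\right).
\]
For $y>0$, the function $m\mapsto m\,\log(1+y/m)$ is strictly increasing.
Replacing $m_d$ by $\gamma-1/4$ therefore proves \eqref{Entropy} for all
$\Lambda\le(d-1)\,(\gamma-1/4)$. The rest of the proof of Theorem~\ref{Thm:WLH}
applies unchanged.
\end{proof}

We end by pointing out a discrepancy with the literature. In \cite{DETT},
symmetry breaking for WLH is stated for all $\Lambda>\Lambda_{\rm SB}(\gamma,d)$,
where $\Lambda_{\rm SB}$ is an explicit function which tends to $\pi e\,d/2$ as
$\gamma\to\infty$. Theorem~\ref{Thm:WLH} shows that this criterion cannot hold
for large $\gamma$. It has not been used here.

\end{document}
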